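\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ev}{\mathbf{v}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\W}{\bm{W}}
\newcommand{\I}{\bm{I}}
\newcommand{\MSE}{\mathrm{MSE}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{How much learning can a bundle buy?\\
A short proof of the robust data-design theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consumer who estimates her tastes by least squares learns least from the
leading eigenvector of her information matrix, and most from the eigenvector of
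its smallest eigenvalue. We give a short proof of this result of Della Lena,
Muscillo and Pin. Reductions in variance obey a linear \emph{budget identity},
in which eigenvalues are prices and the leverage of the new bundles is income.
The popularity-biased bundle has the lowest income and pays the highest price,
while the correlation-breaking bundle has the highest income and pays the lowest
price. The proof needs no formula for the updated inverse, no interlacing and no
majorization, and it shows at once that popularity bias is slowest at every
horizon. One clause of the original statement, that correlation breaking never
raises the condition number, is false as printed. We give the exact condition
under which it holds.
\end{abstract}

{\footnotesize\noindent\textit{JEL} classification codes: C90, D83, D85.}

\section{Introduction}

A platform that selects what people consume also selects the evidence from which
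they infer their tastes. \citet{DMP}, henceforth DMP, model this with a consumer
(she) who regresses realized utility on the bundles offered by a provider (he).
Their central result on \emph{robust design}, Proposition 5 of their paper, says
that the provider can set the pace of learning without knowing her tastes or her
estimates. The \emph{popularity-biased} bundle is the best way to delay
learning, and the \emph{correlation-breaking} bundle is the best one-period way
to hasten it.

This paper derives that result from one linear identity. A new bundle has a
certain weight in the consumer's regression, its leverage. This weight is spent
entirely on lowering the variances of her estimates, and a unit of variance costs
more in a direction that she already knows well. Total learning therefore lies
between leverage divided by the highest price and leverage divided by the lowest.
Leverage and price can be bounded separately, and the same bundles are extreme for
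both.

The argument delivers every optimality claim of DMP's proposition. It also gives
the long-run claim in a stronger form. DMP show that the popularity-biased bundle
stays optimal from one period to the next, whereas we compare its repetition with
all bundle sequences of any given length.

We depart from the printed statement in one place. DMP assert that the
correlation-breaking bundle weakly lowers the condition number of the information
matrix, and strictly so when the smallest eigenvalue is simple. Both assertions
can fail with two goods (Example~\ref{ex:over}). We prove that this bundle
always gives the lowest attainable condition number, and we determine exactly when
that is a decrease.

\paragraph{Related Literature}
The closest work is DMP's own proof. It computes the one-period fall in mean
squared error (MSE) with the Sherman--Morrison formula, writes it as a ratio of
affine functions on a simplex, and uses quasilinearity to place the extrema at
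vertices. The last step can be shortened by reading the ratio as a generalized
Rayleigh quotient, but one still has to compute the updated inverse and treat one
period at a time. Our proof forms neither the inverse nor the ratio. We keep from
DMP the observation that offering an eigenvector raises only its own eigenvalue,
and our upper bound on the condition number is essentially theirs.

The paper also belongs to the literature on adding observations optimally to an
existing design. The optimality of the correlation-breaking bundle is the
one-vector case of results on frame completion by \citet{MRS}, who use Lidskii's
inequality, and by \citet{FMP}, who use a generalized Schur--Horn theorem. For the
MSE it also follows from \citet{KMSX}, who combine Weyl's inequalities with
majorization, or from Rotfel'd's trace inequality \citep[see][]{Uchiyama}. Our
long-run bound can likewise be deduced from Ky Fan's eigenvalue inequalities
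\citep[see][]{Bhatia}. These tools reach much further than ours. We use none of
them, and we do not claim our bounds as new matrix inequalities.

Finally, our ingredients come from regression diagnostics and greedy experimental
design. The budget identity rearranges the classical fact that leverages sum to
the number of regressors \citep{HW}. Bounding a fall in MSE by an extreme
eigenvalue times a leverage-type trace is, as we recall it, the device behind
Theorem 3 of \citet{CR}, and \citet{BBKT} obtain related spectral bounds. Those
papers seek approximation guarantees for greedy algorithms. Our contribution is
to observe that, for unit bundles, this device combines with two sharp bounds on
leverage to give the exact optima.

\medskip
Section~\ref{sec:model} sets out the model and the budget identity.
Section~\ref{sec:robust} states the theorem and explains the correction, and
Section~\ref{sec:conclusion} closes. Appendix~\ref{app:proofs} gives the complete
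proofs, which rely on no cited result.

\section{The Model}\label{sec:model}

There are $n\ge2$ goods. At date $s$ the consumer receives a bundle
$\x_s\in\mathbb R^n$ and obtains utility
$u_s=\alpha+\x_s'\bm\beta+\varepsilon_s$. She knows $\alpha$ but not
$\bm\beta$. The shocks are independent $\mathcal N(0,\sigma^2)$, with
$\sigma^2>0$.

\paragraph{Consumption data}
Let $\mathbf X_t$ have rows $\x_1',\dots,\x_t'$. Following DMP, we take the
\emph{information matrix} $\Z_t:=\mathbf X_t'\mathbf X_t=\sum_{s\le t}\x_s\x_s'$
to have full rank, and we write $\W_t:=\Z_t^{-1}$. A \emph{robust} design looks
only at past bundles, so bundles are treated as nonrandom. The least-squares
error is $\hat{\bm\beta}_t-\bm\beta=\W_t\mathbf X_t'\bm\varepsilon_t$, whose
mean is zero and whose covariance is $\sigma^2\W_t$. Learning is assessed by the
MSE and by the \emph{condition number},
\[
\MSE_t:=\mathbb E\|\hat{\bm\beta}_t-\bm\beta\|_2^2=\sigma^2\tr\W_t,
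\qquad
\kappa_t:=\frac{\lambda^{\max}(\Z_t)}{\lambda^{\min}(\Z_t)}.
\]
The speed of learning is the fall in MSE.

\paragraph{Spectral bundles}
Fix a date $t$ and write
\[
\Z_t=\sum_{i=1}^n\lambda_i\ev_i\ev_i',
\qquad \lambda_1\ge\dots\ge\lambda_n>0,
\]
with $\ev_1,\dots,\ev_n$ orthonormal. The \textbf{popularity-biased} bundle is
$\ev^N_t:=\ev_1$ and the \textbf{correlation-breaking} bundle is
$\ev^C_t:=\ev_n$. If eigenvalues are repeated, any such basis will do. All
bundles offered after date $t$ have $\|\x_s\|_2=1$, while earlier bundles are
unrestricted.

\paragraph{The learning budget}
Suppose that $k\ge1$ further bundles are consumed, and define
\[
d_i:=\ev_i'(\W_t-\W_{t+k})\ev_i,
\qquad
H:=\sum_{s=t+1}^{t+k}\x_s'\W_{t+k}\x_s .
\]
Thus $\sigma^2d_i$ is the fall in the variance of the estimate of
$\ev_i'\bm\beta$. The term $\x_s'\W_{t+k}\x_s$ is the \emph{leverage} of bundle
$s$, that is, the weight of $u_s$ in its own fitted value at date $t+k$.

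\begin{lemma}\label{lem:budget}
Every $d_i$ is nonnegative, $\MSE_t-\MSE_{t+k}=\sigma^2\sum_i d_i$, and
\begin{equation}\label{eq:budget}
\sum_{i=1}^n\lambda_i\,d_i=H .
\end{equation}
\end{lemma}

Equation~\eqref{eq:budget} is a budget line with quantities $d_i$, prices
$\lambda_i$ and income $H$. The total quantity bought must then satisfy
\begin{equation}\label{eq:range}
\frac{H}{\lambda_1}\;\le\;\frac{\MSE_t-\MSE_{t+k}}{\sigma^2}\;\le\;\frac{H}{\lambda_n}.
\end{equation}

\section{Robust Design}\label{sec:robust}

\subsection{The slowest and the fastest bundle}

We can now state DMP's result, with explicit optimal values and with the
corrected clause as its third part.

\begin{proposition}\label{prop:main}
Let all bundles after date $t$ have unit norm.
\begin{enumerate}
\item For every $k\ge1$ and every sequence $\x_{t+1},\dots,\x_{t+k}$,
\begin{equation}\label{eq:slow}
\MSE_t-\MSE_{t+k}\ge\frac{\sigma^2k}{\lambda_1(\lambda_1+k)},
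\qquad
\kappa_{t+k}\le\frac{\lambda_1+k}{\lambda_n}.
\end{equation}
Repeating $\ev^N_t$ attains both bounds for every $k$. Along this path
$\ev^N_t$ is also one-period optimal at each date, and the condition number
increases strictly to infinity.

\item For every bundle $\x_{t+1}$,
\begin{equation}\label{eq:fast}
\MSE_t-\MSE_{t+1}\le\frac{\sigma^2}{\lambda_n(\lambda_n+1)},
\qquad
\kappa_{t+1}\ge\frac{\max\{\lambda_1,\lambda_n+1\}}{\min\{\lambda_{n-1},\lambda_n+1\}}.
\end{equation}
The bundle $\ev^C_t$ attains both bounds.

\item If $\x_{t+1}=\ev^C_t$, then $\kappa_{t+1}\le\kappa_t$ if and only if
\begin{equation}\label{eq:cond}
\lambda_n(\lambda_n+1)\le\lambda_1\lambda_{n-1}.
\end{equation}
Moreover, $\kappa_{t+1}<\kappa_t$ if and only if \eqref{eq:cond} is strict and
$\lambda_n$ is simple.
\end{enumerate}
\end{proposition}

Part 1 contains the first item of DMP's proposition: $k=1$ is the local claim
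and general $k$ is the long-run claim. Part 2 gives the optimality asserted in
their second item, whether it is judged by the MSE or by the condition number.

To see why the result holds, note that the leverage of a single new bundle lies
between $1/(\lambda_1+1)$ and $1/(\lambda_n+1)$. These are the values it would
take if the consumer knew every direction as well as her best-known one, or as
poorly as her least-known one. The bundle $\ev^N_t$ earns the first income and
spends all of it at price $\lambda_1$. The bundle $\ev^C_t$ earns the second and
spends all of it at price $\lambda_n$.

\subsection{When the condition number falls}

DMP state the conclusions of part 3 without condition~\eqref{eq:cond}. Their
proof takes the largest eigenvalue to be unchanged after $\ev^C_t$ is consumed.
However, $\lambda_n+1$ may overtake $\lambda_1$.

\begin{example}[Overshooting]\label{ex:over}
Let $n=t=2$, $\x_1=(1,0)'$ and $\x_2=(c,\sqrt{1-c^2})'$, with $0\le c<1$. Then
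$\Z_2$ has eigenvectors $\x_1\pm\x_2$ and eigenvalues $1\pm c$. After
$\ev^C_2$ is consumed, the eigenvalues are $1+c$ and $2-c$. For $c=0$ the
condition number rises from $1$ to $2$. For $c=1/10$ the smallest eigenvalue is
simple and $\kappa_2=11/9>1$, yet $\kappa_3=19/11>\kappa_2$.
\end{example}

By part 2, no other choice avoids this: when \eqref{eq:cond} fails, every unit
bundle raises the condition number. The failure is confined to histories that are
already nearly balanced.

\begin{remark}
DMP's weak and strict assertions both hold as printed whenever
$\lambda_1-\lambda_n\ge1$. This includes every history of dummy (zero--one)
bundles with $\kappa_t>1$.\footnote{If $\lambda_1\ge\lambda_n+1$, then
\eqref{eq:cond} holds, strictly when $\lambda_{n-1}>\lambda_n$. For dummy
bundles $\Z_t$ has integer entries. If some off-diagonal entry $z_{ij}$ is
nonzero, the values of its quadratic form at the unit vectors
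$(\mathbf e_i\pm\mathbf e_j)/\sqrt2$ differ by $2|z_{ij}|\ge2$. Otherwise $\Z_t$
is diagonal, and $\kappa_t>1$ means that two of its integer diagonal entries
differ. In both cases $\lambda_1-\lambda_n\ge1$.}
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Popular bundles teach little for two reasons: they carry little weight in the
consumer's regression, and that weight goes to the direction in which variance is
most costly to remove. The budget identity separates the two effects, and each is
bounded by one comparison of matrices. DMP's ranking of bundles holds for every
full-rank history. Only their claim that the condition number can always be kept
from rising needs a qualification, and \eqref{eq:cond} is the exact one.

\appendix
\begin{center}{\LARGE\textbf{Appendix}}\end{center}

\section{Proofs}\label{app:proofs}

Write $\bm A\preceq\bm B$ when $\bm B-\bm A$ is positive semidefinite. On
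positive definite matrices, \emph{inversion reverses this order}. Indeed,
completing the square gives $\y'\bm A^{-1}\y=\max_{\z}\,(2\y'\z-\z'\bm A\z)$,
and the right side cannot rise when $\bm A$ grows.

\subsection*{Proof of Lemma~\ref{lem:budget}}

Since $\Z_t\preceq\Z_{t+k}$, we have $\W_{t+k}\preceq\W_t$, so $d_i\ge0$. Taking
traces in the basis $(\ev_i)$ gives $\sum_id_i=\tr\W_t-\tr\W_{t+k}$ and
\[
\sum_i\lambda_id_i
=\tr\big(\Z_t(\W_t-\W_{t+k})\big)
=\tr\big((\Z_{t+k}-\Z_t)\W_{t+k}\big)
=H,
\]
where the middle step uses $\Z_t\W_t=\I=\Z_{t+k}\W_{t+k}$.
\hfill$\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:main}}

Offering $\ev_i$ adds $\ev_i\ev_i'$ to $\sum_j\lambda_j\ev_j\ev_j'$, so it raises
$\lambda_i$ by one and changes nothing else.

\begin{enumerate}
\item A unit bundle satisfies $\bm 0\preceq\x_s\x_s'\preceq\I$, so
\[
\lambda_n\I\preceq\Z_{t+k}\preceq(\lambda_1+k)\I .
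\]
This gives the bound on $\kappa_{t+k}$. Inverting the second inequality gives
$H\ge k/(\lambda_1+k)$, and \eqref{eq:range} turns this into the MSE bound.

Repeating $\ev_1$ produces the eigenvalues
$\lambda_1+k,\lambda_2,\dots,\lambda_n$. The MSE then falls by
$\sigma^2\big(\frac1{\lambda_1}-\frac1{\lambda_1+k}\big)$, and
$\kappa_{t+k}=(\lambda_1+k)/\lambda_n$ increases strictly to infinity, so both
bounds are attained. As $\ev_1$ remains a leading eigenvector, the case $k=1$
applies to it at each later date.

\item Write $\x=\x_{t+1}$. We have
\[
\lambda_n\I+\x\x'\preceq\Z_{t+1},
\]
and $\x$ is an eigenvector of the left side with eigenvalue $\lambda_n+1$.
Inverting gives $H=\x'\W_{t+1}\x\le1/(\lambda_n+1)$, and \eqref{eq:range} turns
this into the MSE bound.

Next, $\kappa_{t+1}$ is the ratio of the maximum to the minimum of
$q(\y):=\y'\Z_t\y+(\x'\y)^2$ over unit vectors $\y$. Choose a unit vector $\z$
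orthogonal to $\x$ in the plane spanned by $\ev_{n-1}$ and $\ev_n$. The bound on
$\kappa_{t+1}$ follows from
\[
q(\ev_1)\ge\lambda_1,\qquad q(\x)\ge\lambda_n+1,\qquad
q(\z)\le\lambda_{n-1},\qquad q(\ev_n)\le\lambda_n+1 .
\]
Offering $\ev_n$ produces the eigenvalues
$\lambda_1,\dots,\lambda_{n-1},\lambda_n+1$, which attain both bounds.

\item After $\ev_n$, the value of $\kappa_{t+1}$ is the last fraction in
\eqref{eq:fast}. It equals the largest of the four ratios
$\lambda_1/\lambda_{n-1}$, $\lambda_1/(\lambda_n+1)$,
$(\lambda_n+1)/\lambda_{n-1}$ and $1$, and the fourth never exceeds the first.
Dividing by $\kappa_t=\lambda_1/\lambda_n$,
\[
\frac{\kappa_{t+1}}{\kappa_t}
=\max\left\{\frac{\lambda_n}{\lambda_{n-1}},\;
\frac{\lambda_n}{\lambda_n+1},\;
\frac{\lambda_n(\lambda_n+1)}{\lambda_1\lambda_{n-1}}\right\}.
\]
The first entry is at most one, and is below one exactly when $\lambda_n$ is
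simple. The second is always below one. Comparing the third with one gives both
equivalences. \hfill$\blacksquare$
\end{enumerate}

\end{document}
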